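\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_C}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}_2}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pf}{pf}

\title{Generalized $G_2$-theta functions: a direct proof of the restriction theorem}
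\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized theta functions, conformal blocks, principal bundles}
\subjclass[2020]{14H60, 17B67}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus at least $2$.
Gr\'egoire, and in full generality Gr\'egoire and Pauly, identified the
level one $G_2$-theta functions on $C$ with the invariant
$SL_2\times SL_2$-theta functions of level $(1,3)$. We give a short proof
that works on any fixed curve and uses neither cubic normality nor the WZW
connection. We also shorten the proof of the companion result for $SL_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a connected smooth projective complex curve of genus $g\geq 2$.
If $G$ is a simple, simply connected group, the stack $\M(G)$ of principal
$G$-bundles on $C$ has infinite cyclic Picard group, with positive generator
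$\LL$. The sections of $\LL^\ell$ are the generalized $G$-theta functions of
level $\ell$. We abbreviate $V_\ell=H^0(\M(SL_2),\LL^\ell)$.

The subgroups $SL_3$ and $SO_4=(SL_2\times SL_2)/\{\pm1\}$ of $G_2$ give two
restriction maps
\begin{align*}
\Phi&:H^0(\M(G_2),\LL)\longrightarrow H^0(\M(SL_3),\LL)_+,\\
\Psi&:H^0(\M(G_2),\LL)\longrightarrow [V_1\otimes V_3]_0 .
\end{align*}
The subscript $+$ denotes invariants under duality, and the subscript $0$
denotes invariants under the $2$-torsion of the Jacobian. We reprove the
following two known theorems.

\begin{theoremalph}\label{thmA}
If $C$ has no effective even theta-characteristic, in particular if $C$ is
general, then $\Phi$ is surjective. If $g=2$, then $\Phi$ is an isomorphism.
\end{theoremalph}

\begin{theoremalph}\label{thmB}
For every curve $C$, the map $\Psi$ is an isomorphism.
\end{theoremalph}

Theorem \ref{thmB} is the main one. Gr\'egoire \cite{Gr} proved it for curves
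that have no effective even theta-characteristic and satisfy cubic normality,
meaning that $\Sym^3V_1\to V_3$ is onto. Her argument shows that $\Psi$ is
surjective, using Pfaffian divisors and Beauville's bases of $\Sym^2V_1$ and
$V_2$ \cite{Be91}. Gr\'egoire and Pauly \cite{GP} removed both hypotheses by
adding two further results: Abe's theorem that a general curve satisfies cubic
normality \cite{Abe}, and Belkale's theorem that the map given by a conformal
embedding is flat for the WZW connection, hence of constant rank in families
\cite{Bel}.

We prove instead that $\Psi$ is \emph{injective}. A $G_2$-theta function is a
linear form on the basic representation of the affine algebra of $G_2$. This
representation splits into an even and an odd part, according to the
eigenvalues of the coroot of the highest root. The form vanishes on the odd
part, simply because it is invariant under constant loops. The even part is
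generated from the vacuum by the affine algebra of $SL_2\times SL_2$, by the
inequality $\frac14+\frac34<2$. So the form is determined by its restriction,
and a dimension count finishes the proof.

Thus Pfaffians, Beauville's bases, Abe's theorem, families of curves and the
connection all disappear from the proof of Theorem \ref{thmB}, and no new
tool takes their place. The two general facts that we use for injectivity,
recalled in \S\ref{facts}, already enter \cite{GP} through \cite{Bel}. The
dimension count is that of \cite{Gr,GP}, in a shorter form. The description
of the even part belongs to the classical branching rules for conformal
subalgebras \cite{KS,KW}, here an instance of a simple current extension
\cite{SY}; we include its proof. The step that we have not found in the
literature is to combine it with the vanishing on the odd part.

For Theorem \ref{thmA} our change is smaller. We keep the plan of \cite{Gr},
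and replace its appeal to the theorem of Kopeliovich, Pauly and Serman
\cite{KPS} by a few lines on classical theta functions. This occupies Section
\ref{secA}, which is not needed for Theorem \ref{thmB}.

\begin{nota}\leavevmode
\begin{itemize}
\item $K_C$ is the canonical bundle, and $JC[2]$ is the group of line bundles
on $C$ with trivial square.
\item $\Theta\subset\Pic^{g-1}(C)$ is the divisor of effective line bundles.
\item For a simple Lie algebra, $\theta$ is the highest root, $\rho$ is the
half-sum of the positive roots and $g^*$ is the dual Coxeter number. The
invariant form is normalized by $(\theta,\theta)=2$.
\item For a family $W$ of vector bundles on $C$ with $\chi(W)=0$, $\delta(W)$
is the canonical section of the inverse determinant of cohomology. It vanishes
exactly where $h^0(C,W)>0$. It is multiplicative in direct sums and is
unchanged by $W\mapsto K_C\otimes W^*$. Identities between such sections are
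understood up to a nonzero constant.
\end{itemize}
\end{nota}

\section{The $G_2$-bundles attached to vector bundles of rank two and three}
\label{secgroups}

Let $\alpha_1$ and $\alpha_2$ be the short and the long simple root of $\g$.
Then $(\alpha_1,\alpha_1)=2/3$, $(\alpha_2,\alpha_2)=2$,
$(\alpha_1,\alpha_2)=-1$, and the positive roots are
\begin{equation}\label{roots}
\alpha_1,\quad \alpha_2,\quad \alpha_1+\alpha_2,\quad 2\alpha_1+\alpha_2,
\quad 3\alpha_1+\alpha_2,\quad \theta=3\alpha_1+2\alpha_2 .
\end{equation}
The weights of the $7$-dimensional representation are $0$ and the short roots.
We write $\mathcal V$ for the orthogonal bundle of rank $7$ that it associates
with a $G_2$-bundle. Recall that under an extension of structure group, $\LL$
pulls back to the power of $\LL$ given by the Dynkin index \cite{KNR,LS}.

\subsection{Rank three}
The long roots define a subgroup $SL_3\subset G_2$ of index $1$. The morphism
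$i:\M(SL_3)\to\M(G_2)$ therefore satisfies
\[
i^*\LL=\LL,\qquad i^*\mathcal V=E\oplus E^*\oplus\OO_C .
\]
Lift the involution $\sigma:E\mapsto E^*$ to $\LL$ so that it is the identity
on the fibre at the trivial bundle. Its invariant sections form
$H^0(\M(SL_3),\LL)_+$.

The element $-1$ of the Weyl group of $G_2$ induces the outer automorphism of
$SL_3$, so $i\circ\sigma\simeq i$. This gives a lift of $\sigma$ to $i^*\LL$
that fixes every pulled-back section. It is the lift just chosen: on the fibre
at the trivial bundle it acts through a character of $G_2$, hence trivially.
So $\Phi=i^*$ takes values in $H^0(\M(SL_3),\LL)_+$.

\subsection{Rank two}
The coroot $\theta^\vee$ takes the value $n$ on $m\alpha_1+n\alpha_2$. By
\eqref{roots}, it is even exactly on the roots $\pm\theta$ and $\pm\alpha_1$.
Hence
\begin{equation}\label{evenpart}
\kk:=\bigoplus_{n\text{ even}}\{x\in\g\mid[\theta^\vee,x]=nx\}
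=\sltwo(\theta)\oplus\sltwo(\alpha_1).
\end{equation}
The two factors have indices $2/(\theta,\theta)=1$ and
$2/(\alpha_1,\alpha_1)=3$. The resulting morphism
$j:\M(SL_2)\times\M(SL_2)\to\M(G_2)$ satisfies
\[
j^*\LL=\LL\boxtimes\LL^3,\qquad j^*\mathcal V=(E^*\otimes F)\oplus\End_0(F).
\]
Since $(-1,-1)\in SL_2\times SL_2$ maps to $1\in G_2$, the morphism $j$ is
invariant under $(E,F)\mapsto(E\otimes\eta,F\otimes\eta)$ for $\eta\in JC[2]$.
This makes $JC[2]$ act linearly on the space $V_1\otimes V_3$ of sections of
$j^*\LL$, and $\Psi=j^*$ takes values in the invariant subspace
$[V_1\otimes V_3]_0$.

\section{Dimensions of the spaces of generalized theta functions}

\begin{prop}\label{verlinde}
We have
\[
h^0(\M(G_2),\LL)=2^{-g}\dim V_3
=\Big(\frac{5+\sqrt5}{2}\Big)^{g-1}+\Big(\frac{5-\sqrt5}{2}\Big)^{g-1}.
\]
\end{prop}

\begin{proof}
This is an evaluation of the Verlinde formula, carried out in Appendix
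\ref{app}.
\end{proof}

We shall use the following theorem \cite[Theorem 3]{BNR} for $r=2$ and $r=3$.
The section $\delta(E\otimes L)$ of $\LL\boxtimes\OO(r\Theta)$ on
$\M(SL_r)\times\Pic^{g-1}(C)$ defines an isomorphism
\begin{equation}\label{bnr}
H^0(\M(SL_r),\LL)^*\xrightarrow{\ \sim\ }H^0(\Pic^{g-1}(C),r\Theta).
\end{equation}

\begin{lem}\label{samedim}
The source and the target of $\Psi$ have the same dimension.
\end{lem}

\begin{proof}
Tensoring by $\eta\in JC[2]$ induces operators $U_\eta$ on $V_1$ and $U'_\eta$
on $V_3$, each defined up to a scalar, and $\eta$ acts on $V_1\otimes V_3$ by
a multiple of $U_\eta\otimes U'_\eta$. The divisor of $\delta(E\otimes L)$ is
unchanged when $E$ and $L$ are both tensored by $\eta$. So \eqref{bnr}
identifies $V_1^*$ with the irreducible $2^g$-dimensional representation of the
theta group of $2\Theta$. In particular the $U_\eta$ commute or anticommute
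according to the Weil pairing, which is nondegenerate.

For $\eta\neq0$ it follows that $U_\eta$ is conjugate to $-U_\eta$. Thus
$U_\eta$ has trace zero, and so has $\eta$ on $V_1\otimes V_3$. Averaging the
traces gives
\[
\dim[V_1\otimes V_3]_0=2^{-2g}\dim(V_1\otimes V_3)=2^{-g}\dim V_3,
\]
and Proposition \ref{verlinde} applies.
\end{proof}

\section{Restriction from $H^0(\M(G_2),\LL)$ to $H^0(\M(SL_3),\LL)_+$}
\label{secA}

By Riemann's theorem we may identify $\Pic^{g-1}(C)$ with
$\C^g/(\Z^g+\tau\Z^g)$ so that $\Theta$ is the divisor of Riemann's function
$\vartheta$ and $L\mapsto K_C\otimes L^{-1}$ is $z\mapsto-z$.
Theta-characteristics become half-periods. The curve has no effective even
theta-characteristic if and only if $\vartheta[m](0)\neq0$ for every even
characteristic $m=(m',m'')\in\{0,1\}^{2g}$.

The next lemma also follows from \cite{KPS}. The proof below uses only
classical facts, found in \cite[Chapter II]{Mu}.

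\begin{lem}\label{thetalemma}
Suppose that $C$ has no effective even theta-characteristic. If an even
section $f$ of $\OO(3\Theta)$ vanishes at every even theta-characteristic,
then $f=0$.
\end{lem}

\begin{proof}
Odd theta-characteristics lie on $\Theta$, so $f\vartheta$ vanishes at all
half-periods. The functions $\vartheta[m](2z)$ form a basis of $H^0(4\Theta)$,
and each has the parity of $m$. Hence
$f\vartheta=\sum_{m\text{ even}}c_m\vartheta[m](2z)$. Evaluating at
$z=(p+\tau q)/2$ and using quasi-periodicity, we get
\[
\sum_{m\text{ even}}c_m\,\vartheta[m](0)\,(-1)^{m'\cdot p+m''\cdot q}=0
\qquad\text{for all }p,q\in\Z^g .
\]
Distinct characters of $\Z^{2g}$ are linearly independent. So
$c_m\vartheta[m](0)=0$, and therefore $c_m=0$, for every even $m$.
\end{proof}

If $W$ is a family of special orthogonal bundles and $\kappa$ is an even
theta-characteristic, then $\delta(W\otimes\kappa)$ is the square of a section
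$\pf(W\otimes\kappa)$ of the Pfaffian line bundle. For the family $\mathcal V$
on $\M(G_2)$, this line bundle is $\LL$ \cite[Theorem 1.1 and \S7]{LS}. Put
\[
p_\kappa=\pf(\mathcal V\otimes\kappa)\in H^0(\M(G_2),\LL).
\]

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) Assume that $h^0(C,\kappa)=0$ for every even $\kappa$. Then
\[
\Phi(p_\kappa)^2=\delta(E\otimes\kappa)\,\delta(E^*\otimes\kappa)\,
\delta(\kappa)=\delta(E\otimes\kappa)^2 .
\]
Since $\M(SL_3)$ is integral, $\Phi(p_\kappa)=\delta(E\otimes\kappa)$.

By Serre duality, the involution $(E,L)\mapsto(E^*,K_C\otimes L^{-1})$
multiplies the section $\delta(E\otimes L)$ by a sign. At $E=\OO_C^3$ this
section is the even function $\vartheta^3$, so the sign is $+$. Thus
\eqref{bnr} identifies linear forms on $H^0(\M(SL_3),\LL)_+$ with even
sections $f$ of $\OO(3\Theta)$. By construction, the form corresponding to $f$
takes the value $f(\kappa)$ on $\delta(E\otimes\kappa)$. By Lemma
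\ref{thetalemma}, a form that vanishes on all the $\Phi(p_\kappa)$ is zero.
Hence $\Phi$ is surjective.

(2) If $g=2$, a theta-characteristic has degree $1$, hence $h^0\leq1$, and (1)
applies. The target of $\Phi$ has dimension
$\dim H^0(3\Theta)_+=(3^2+1)/2=5$. So has the source, by Proposition
\ref{verlinde}.
\end{proof}

\section{The isomorphism between generalized $G_2$-theta functions and
invariant $SL_2\times SL_2$-theta functions}

\subsection{Two standard facts}\label{facts}
Choose a point $P\in C$ and a local coordinate $t$ at $P$. Let
$\widehat{\mathfrak g}_2=\g\otimes\C((t))\oplus\C c$ be the affine Lie
algebra, and write $x(m)=x\otimes t^m$. Let $\HH=\bigoplus_{n\geq0}\HH_n$ be
its basic representation, that is, the integrable module of level one generated
by a vacuum vector $v$. The spaces $\HH_n$ are finite-dimensional, $x(m)$
lowers the degree by $m$, and
\[
\HH_0=\C v,\qquad \HH_1=\g(-1)v .
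\]
The affine algebra $\widehat\kk$ of $\kk$ acts integrably on $\HH$, with
levels $\ell_1=1$ and $\ell_2=3$. Let $\NN\subset\HH$ be the
$\widehat\kk$-submodule generated by $v$.

\medskip\noindent
\textbf{(I) Theta functions are conformal blocks} \cite{BL,KNR,LS}.
The space $H^0(\M(G_2),\LL)$ is identified with the space of linear forms
$\varphi$ on $\HH$ that vanish on
$\big(\g\otimes\OO(C\smallsetminus P)\big)\HH$. The same description holds for
every simply connected semisimple group, and pull-back along a homomorphism of
groups is restriction to the submodule generated by the vacuum
\cite[Proposition 5.2]{Bel}. In particular, $j^*\varphi=0$ if and only if
$\varphi|_\NN=0$.

\medskip\noindent
\textbf{(II) Equal central charges give equal Sugawara operators}
\cite{GKO}, \cite[Proposition 3.2(c)]{KW}.
A simple Lie algebra $\mathfrak a$ at level $\ell$ has central charge
$\ell\dim\mathfrak a/(\ell+g^*)$, and central charges add over simple factors.
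If a semisimple subalgebra has the same central charge as the ambient simple
algebra, then their Sugawara operators agree on the basic representation.
(Their differences form a unitary Virasoro representation of central charge
zero, which is trivial.)

\medskip
As noted in \cite{GP}, this applies to $\kk\subset\g$, because
$1+\frac95=\frac{14}5$. The Sugawara operator $L_0$ of $\g$ acts on $\HH_n$ as
multiplication by $n$. By (II), it is also given by
\begin{equation}\label{sugawara}
L_0=\sum_{s=1}^2\frac1{2(\ell_s+2)}\sum_{x\in B_s}
\Big(x(0)^2+2\sum_{m>0}x(-m)x(m)\Big),
\end{equation}
where $B_s$ is an orthonormal basis of the $s$-th factor of $\kk$ for its own
normalized form.

\subsection{Proof of the isomorphism}
The operator $\theta^\vee(0)$ is diagonalizable on $\HH$ with integer
eigenvalues. Let $\HH^\ev$ be the sum of its eigenspaces with even eigenvalue.
By \eqref{evenpart}, this is a graded $\widehat\kk$-submodule containing
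$\NN$.

\begin{lem}\label{generation}
We have $\NN=\HH^\ev$.
\end{lem}

\begin{proof}
The two modules agree in degrees $0$ and $1$, where they are $\C v$ and
$\kk(-1)v$. Suppose that $\HH^\ev/\NN$ is nonzero, and let $n\geq2$ be its
lowest degree. In that degree choose a highest weight vector $w$ for
$\kk=\sltwo\oplus\sltwo$, of weight $(a,b)\in\Z_{\geq0}^2$. By minimality of
$n$, we have $x(m)w=0$ for all $x\in\kk$ and $m>0$. So $w$ is a highest weight
vector in an integrable $\widehat\kk$-module of levels $(1,3)$, which forces
$a\leq1$ and $b\leq3$.

The Casimir operators $\sum_{x\in B_s}x(0)^2$ act on $w$ by $a(a+2)/2$ and
$b(b+2)/2$. Applying \eqref{sugawara} to $w$ gives
\[
n=\frac{a(a+2)}{12}+\frac{b(b+2)}{20}\leq\frac14+\frac34<2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\varphi\in\ker\Psi$, viewed through (I) as a linear form on $\HH$. It
vanishes on $\NN$, which is $\HH^\ev$ by Lemma \ref{generation}. Now let $w$
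be an eigenvector of $\theta^\vee(0)$ with odd eigenvalue $\lambda$. The
constant function $1$ belongs to $\OO(C\smallsetminus P)$, so
\[
\lambda\,\varphi(w)=\varphi\big((\theta^\vee\otimes1)w\big)=0,
\]
and $\varphi(w)=0$. Hence $\varphi=0$. Thus $\Psi$ is injective, and it is an
isomorphism by Lemma \ref{samedim}.
\end{proof}

\subsection{Complements}
In \cite{Gr} the isomorphism is accompanied by a statement on generators. For
completeness we prove it too, by a variant of the argument given there.

\begin{prop}
If $\Sym^3V_1\to V_3$ is surjective, then the sections $p_\kappa$, for
$\kappa$ even, span $H^0(\M(G_2),\LL)$.
\end{prop}

\begin{proof}
We have $\Psi(p_\kappa)=\xi_\kappa d_\kappa$, where
\[
\xi_\kappa=\pf(E^*\otimes F\otimes\kappa)\in V_1\otimes V_1,\qquad
d_\kappa=\pf(\End_0(F)\otimes\kappa)\in V_2 .
\]
The section $\xi_\kappa$ is nonzero at $(L\oplus L^{-1},\OO_C^2)$ for a
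general $L$ of degree $0$, and its divisor is $JC[2]$-invariant. As a map
$V_1^*\to V_1$, it thus has a nonzero image stable under all the $U_\eta$, so
it is onto. Consequently $\Psi(p_\kappa):V_1^*\to V_3$ has image
$V_1\cdot d_\kappa$.

The $d_\kappa$ form a basis of $V_2$ \cite[Th\'eor\`eme 1.2]{Be91}, so by
hypothesis these images span $V_3$. If the $p_\kappa$ span a space of
dimension $r$, these images span a space of dimension at most $2^gr$. Hence
$r\geq2^{-g}\dim V_3=h^0(\M(G_2),\LL)$.
\end{proof}

\begin{rem}
An analogue of Theorem \ref{thmB} for $SL_2\times Sp_6\to F_4$ is suggested,
and left open, in \cite[\S4.2]{GP}. The same proof gives it; for the Picard
group in this case, see \cite{So}. The even part of $\mathfrak f_4$ for
$\theta^\vee$ is $\sltwo\oplus\mathfrak{sp}_6$, with indices $(1,1)$, and the
central charges agree since $1+\frac{21}5=\frac{26}5$. The level one weights
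of $\mathfrak{sp}_6$ contribute $0,\frac7{20},\frac35,\frac34$ to $L_0$, so
the bound in Lemma \ref{generation} is again $\frac14+\frac34$. Therefore
\[
H^0(\M(F_4),\LL)\longrightarrow\big[V_1\otimes H^0(\M(Sp_6),\LL)\big]_0
\]
is injective. As in Lemma \ref{samedim}, the target has dimension
$2^{-g}h^0(\M(Sp_6),\LL)$. This is the dimension of the source, by the
equalities of Verlinde numbers recorded in \cite[\S4.2]{GP}.
\end{rem}

\appendix
\section{The Verlinde numbers $h^0(\M(G_2),\LL)$ and $h^0(\M(SL_2),\LL^3)$}
\label{app}

Let $\mu$ and $\nu$ run over the dominant weights of $G$ whose pairing with
$\theta$ is at most $\ell$. The Verlinde formula \cite[Corollary 9.8]{Be96}
reads
\[
h^0(\M(G),\LL^\ell)=\sum_\mu\Big(\sum_\nu\frac{\Pi_\nu^2}{\Pi_\mu^2}\Big)^{g-1},
\qquad
\Pi_\mu=\prod_{\alpha>0}\sin\frac{\pi(\alpha,\mu+\rho)}{\ell+g^*}.
\]
This is the usual sum $\sum_\mu S_{0\mu}^{2-2g}$, since $S_{0\mu}$ is
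proportional to $\Pi_\mu$ and $\sum_\mu S_{0\mu}^2=1$. In both of our cases
$\ell+g^*=5$. Put
\[
s_n=\sin\frac{n\pi}{15},\qquad
u=\Big(\frac{s_6}{s_3}\Big)^2=4\cos^2\frac\pi5=\frac{3+\sqrt5}2 .
\]

For $SL_2$ at level $3$, the four numbers $\Pi_\mu$ are $s_3,s_6,s_6,s_3$.
Hence
\[
\dim V_3=2^g\big[(1+u)^{g-1}+(1+u^{-1})^{g-1}\big].
\]

For $G_2$ at level $1$, the weights are $0$ and $\varpi_1$. On the roots
\eqref{roots}, the integer $3(\alpha,\mu+\rho)$ takes the values $1,3,4,5,6,9$
for $\mu=0$, and $2,3,5,7,9,12$ for $\mu=\varpi_1$. We have $s_{12}=s_3$, and
the triple angle formula gives $4s_ns_{5-n}s_{5+n}=s_{3n}$. Therefore
\[
\frac{\Pi_{\varpi_1}}{\Pi_0}=\frac{s_2s_3s_7}{s_1s_4s_6}=\frac{s_6}{s_3},
\qquad\text{so}\qquad
h^0(\M(G_2),\LL)=(1+u)^{g-1}+(1+u^{-1})^{g-1}.
\]
Since $1+u^{\pm1}=(5\pm\sqrt5)/2$, this proves Proposition \ref{verlinde}.

\end{document}
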